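\documentclass[a4paper]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{question}{Question}

\title{Maximality of elliptic curves over finite extensions:\\
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Anema determined which supersingular elliptic curves over $\FF_q$ reach the
Hasse upper bound over some extension $\FF_{q^n}$, and proved that an ordinary
curve does so for only finitely many $n$. That finiteness proof rests on a lower
bound for linear forms in two logarithms. We give a short elementary proof of
the whole theorem. It estimates a single determinant, needs no analysis beyond
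Taylor's formula for the exponential function, and bounds $n$ by an explicit
absolute constant in the ordinary case.
\end{abstract}

\section{Introduction}

By Hasse's theorem, an elliptic curve $E$ over $\FF_q$ satisfies
\begin{displaymath}
|E(\FF_{q^n})|\leq q^n+1+\lfloor 2q^{n/2}\rfloor
\end{displaymath}
for every positive integer $n$. When equality holds, $E$ is called
\emph{maximal} over $\FF_{q^n}$. This note concerns:

\begin{question}
Over how many extensions of its base field is a given elliptic curve maximal?
\end{question}

Doetjes studied the existence of such extensions for $q=2$, for square $q$ and
in part for $q=3$; see the account in \cite[Section~1]{anema}. For arbitrary $q$
Anema proved:

\begin{theorem}[{\cite[Theorem~1]{anema}}]
\label{thm:main}
For an elliptic curve $E$ over $\FF_q$ put $a_1=q+1-|E(\FF_q)|$.
\begin{enumerate}
\item Suppose that $E$ is supersingular, so that
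$a_1\in\{0,\pm\sqrt{q},\pm\sqrt{2q},\pm\sqrt{3q},\pm2\sqrt{q}\}$. If $a_1$
equals $-\sqrt{q}$ or $2\sqrt{q}$, then $E$ is maximal over no $\FF_{q^n}$.
Otherwise it is maximal over $\FF_{q^n}$ for infinitely many $n$.
\item Suppose that $E$ is ordinary, so that $\gcd(a_1,q)=1$. Then $E$ is maximal
over $\FF_{q^n}$ for at most finitely many $n$, and for no $n$ if $q$ is a
square.
\end{enumerate}
\end{theorem}

The difficulty lies in the finiteness statement. One has to show that the powers
of a certain algebraic number $\gamma$ on the unit circle do not come too close
to $1$, and the obvious norm estimate is off by a factor $2$ in the exponent.
Anema closes this gap with a theorem of Laurent, Mignotte and Nesterenko on
linear forms in two logarithms \cite[Th\'eor\`eme~3]{lmn}. Estimates of this
kind go back to Gel'fond \cite{gelfond}. See \cite{yamada} for a sharper
version, \cite{lombardo} for recent refinements of the method, and \cite{cdt}
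for an approach through arithmetic holonomy bounds.

We prove Theorem~\ref{thm:main} without quoting any result from transcendence
theory or Diophantine approximation. Section~\ref{sec:ss} deals with
supersingular curves, by a shortened form of Anema's argument.
Section~\ref{sec:ord} deals with ordinary curves, and the new argument is in
Subsection~\ref{ssec:bound}. Like the original proof, it yields an explicit
bound on $n$ that is valid for all $q$, though our constant is much larger.

The closest earlier work is Laurent's version of Schneider's method
\cite{laurent,lmn}. From it we take the plan of bounding a non-zero
interpolation determinant from both sides, and the shape
$\binom{j}{k}\gamma^{\ell s}$ of the entries. The use of binomial coefficients
in this setting is due to Fel'dman \cite{feldman}. In \cite{lmn} the number of
exponents $\ell$ grows with $n$. Our observation is that here the two exponents
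$\ell=0,1$ are enough, provided that the integers $j$ fill a fixed proportion of
an interval. This has two consequences.
\begin{itemize}
\item Nesterenko's zero estimate in \cite{lmn} reduces to a comparison of two
leading coefficients.
\item If $\ell=0$ gets twice as many columns as $\ell=1$, then the Schwarz lemma
and the expansion of the determinant in the error terms are not needed. It
suffices to subtract one Taylor polynomial, in the spirit of the determinant
method of Bombieri and Pila \cite{bp}.
\end{itemize}

We use the following standard facts. The values of $a_1$ in the two cases of the
theorem are given by \cite[Theorem~4.1]{waterhouse}. By
\cite[Section~V.2]{silverman} we have $X^2-a_1X+q=(X-\alpha)(X-\bar\alpha)$ for
a complex number $\alpha$ with $|\alpha|=\sqrt{q}$, and
\begin{displaymath}
a_n:=q^n+1-|E(\FF_{q^n})|=\alpha^n+\bar\alpha^n .
\end{displaymath}
In particular $a_{n+1}=a_1a_n-qa_{n-1}$ for $n\geq1$, where $a_0=2$. Throughout
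we write
\begin{displaymath}
\beta=\alpha/\sqrt{q}
\qquad\text{and}\qquad
\gamma=\beta^2=\alpha/\bar\alpha .
\end{displaymath}
Both numbers have absolute value $1$.

\section{Supersingular case}
\label{sec:ss}

We start with Anema's criterion for maximality, which holds for every $E$.

\begin{lemma}
\label{lem:criterion}
The curve $E$ is maximal over $\FF_{q^n}$ if and only if
$|\beta^n+1|<q^{-n/4}$.
\end{lemma}
\begin{proof}
Maximality means that the integer $-a_n$ equals $\lfloor 2q^{n/2}\rfloor$, or
equivalently that $0\leq a_n+2q^{n/2}<1$. Now use
\begin{displaymath}
a_n+2q^{n/2}=q^{n/2}(\beta^n+\bar\beta^n+2)=q^{n/2}|\beta^n+1|^2 .
\qedhere
\end{displaymath}
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:main}]
The relation $a_1/\sqrt{q}=2\cos(\arg\beta)$ shows that $\beta$ is a root of
unity, of the following order:
\begin{displaymath}
\begin{array}{c|cc|ccccc}
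a_1/\sqrt{q} & 2 & -1 & -2 & 0 & 1 & \pm\sqrt{2} & \pm\sqrt{3}\\
\hline
\text{order of }\beta & 1 & 3 & 2 & 4 & 6 & 8 & 12
\end{array}
\end{displaymath}
If the order is $1$ or $3$, then $|\beta^n+1|\in\{1,2\}$ for all $n$. If the
order is $2k$, then $\beta^n+1=0$ for every odd multiple $n$ of $k$. In both
cases Lemma~\ref{lem:criterion} gives the assertion.
\end{proof}

\section{Ordinary case}
\label{sec:ord}

From now on $\gcd(a_1,q)=1$. One congruence settles the case of square $q$ and
also gives the norm estimate mentioned in the introduction.

\begin{proposition}
\label{prop:norm}
The number $\alpha$ is not real, and $|\gamma^s-1|\geq q^{-s/2}$ for every
positive integer $s$. If $q$ is a square, then $E$ is maximal over no extension
of $\FF_q$.
\end{proposition}
\begin{proof}
The recurrence gives $a_s\equiv a_1^s\pmod{q}$ for $s\geq1$. So $a_s$ is coprime
to $q$, and the integer
\begin{displaymath}
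a_s^2-4q^s=(\alpha^s-\bar\alpha^s)^2=\bar\alpha^{2s}(\gamma^s-1)^2
\end{displaymath}
is non-zero. This proves the first two claims. For square $q$, maximality over
$\FF_{q^s}$ would mean $a_s=-2q^{s/2}$, and then this integer would vanish.
\end{proof}

\subsection{Upper bound on the degree}
\label{ssec:bound}

What remains of Theorem~\ref{thm:main} is contained in:

\begin{proposition}
\label{prop:bound}
If an ordinary elliptic curve over $\FF_q$ is maximal over $\FF_{q^n}$, then
$n<2^{80}$.
\end{proposition}

We have chosen the constants to be easy to check. For computations one should
prefer the bound $n\leq1840001$, which is derived from \cite{lmn} in
\cite[Section~3.1]{anema}.

The proof uses two lemmas. The first says that maximality puts $\gamma$ very
close to a primitive $n$-th root of unity.

\begin{lemma}
\label{lem:root}
If $E$ is maximal over $\FF_{q^n}$, then there is an integer $m$ with
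$0\leq m<n$ and $\gcd(m,n)=1$ such that
\begin{displaymath}
|\gamma^s-e^{2\pi ism/n}|<q^{-n/4}
\qquad\text{for all integers }0\leq s\leq n/2 .
\end{displaymath}
\end{lemma}
\begin{proof}
Write $-\beta^n=e^{i\phi}$ with $|\phi|\leq\pi$. Then $\gamma^n=e^{2i\phi}$, so
$\gamma=e^{2\pi im/n}e^{2i\phi/n}$ for some integer $0\leq m<n$. For
$0\leq s\leq n/2$, Lemma~\ref{lem:criterion} gives
\begin{displaymath}
|\gamma^s-e^{2\pi ism/n}|=|e^{2is\phi/n}-1|\leq|e^{i\phi}-1|
=|\beta^n+1|<q^{-n/4}.
\end{displaymath}
If $\gcd(m,n)>1$, then we may take $s=n/\gcd(m,n)$ and find
$|\gamma^s-1|<q^{-n/4}\leq q^{-s/2}$, contrary to Proposition~\ref{prop:norm}.
\end{proof}

The second lemma will provide a non-zero determinant.

\begin{lemma}
\label{lem:zero}
Let $d\geq1$ and $m$ be integers, and let $A,B\in\CC[X]$ satisfy $\deg A<2d$ and
$\deg B<d$. Suppose that for each of $3d$ distinct integers $j$ there is an
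integer $s$ with
\begin{displaymath}
A(j)=\gamma^sB(j)
\qquad\text{and}\qquad
A(j+m)=\gamma^{s+1}B(j+m).
\end{displaymath}
Then $A=B=0$.
\end{lemma}
\begin{proof}
The polynomials $A(X+m)B(X)$ and $\gamma A(X)B(X+m)$ have degree less than $3d$
and agree at all these $j$, so they are equal. Since $\gamma\neq1$, comparing
leading coefficients shows that one of $A,B$ is zero. The other then has $3d$
zeros, so it is zero as well.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bound}]
Suppose that $E$ is maximal over $\FF_{q^n}$ with $n\geq2^{80}$, and take $m$
from Lemma~\ref{lem:root}. Put
\begin{displaymath}
t=\lfloor\log_2q\rfloor,\qquad r=\lceil n/360\rceil,\qquad d=rt .
\end{displaymath}
Then $2^t\leq q\leq4^t$, $\;320r\leq n\leq360r$ and $d\geq r>2^{71}$.

Let $S$ be the set of pairs of integers $(j,s)$ with
\begin{displaymath}
0\leq j<2tn,\qquad 0\leq s\leq3r,\qquad j\equiv sm\pmod{n}.
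\end{displaymath}
Consider the matrix with $3d$ columns that has, for each $(j,s)\in S$, the row
\begin{displaymath}
\left(\binom{j}{0},\ldots,\binom{j}{2d-1},\;
\gamma^s\binom{j}{0},\ldots,\gamma^s\binom{j}{d-1}\right).
\end{displaymath}

\emph{The matrix has rank $3d$.} A non-trivial relation between the columns
would give polynomials $A,B$, not both zero, with $\deg A<2d$, $\deg B<d$ and
$A(j)=\gamma^sB(j)$ for all $(j,s)\in S$. There are $3rt=3d$ pairs in $S$ with
$j<tn$ and $s<3r$. Their first coordinates are distinct, because $\gcd(m,n)=1$
and $3r\leq n$. For each of them $(j+m,s+1)$ also lies in $S$. So
Lemma~\ref{lem:zero} rules out such a relation. Fix a non-zero $3d\times3d$
minor $\Delta$.

\emph{Lower bound for $\Delta$.} The ring $\ZZ[\alpha]$ contains
$\bar\alpha=a_1-\alpha$, and hence contains
$\bar\alpha^{3r}\gamma^s=\alpha^s\bar\alpha^{3r-s}$ for $0\leq s\leq3r$.
Multiplying each of the last $d$ columns by $\bar\alpha^{3r}$, we see that
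$\bar\alpha^{3rd}\Delta\in\ZZ[\alpha]$. This is a non-zero integer of an
imaginary quadratic field, so its absolute value is at least $1$. As
$|\bar\alpha|\leq2^t$, we get
\begin{equation}
\label{eq:lower}
|\Delta|\geq2^{-3d^2}.
\end{equation}

\emph{Upper bound for $\Delta$.} Let $P(X)=\sum_{k=0}^{d-1}(2\pi iX/n)^k/k!$.
For $0\leq j<2tn$, Taylor's formula and the inequalities $d!\geq(d/e)^d$ and
$4\pi e<2^6$ give
\begin{displaymath}
|e^{2\pi ij/n}-P(j)|\leq\frac{(4\pi t)^d}{d!}
\leq\left(\frac{4\pi e}{r}\right)^d\leq2^{-65d}.
\end{displaymath}
For $(j,s)\in S$ we have $e^{2\pi ij/n}=e^{2\pi ism/n}$ and $s\leq n/2$. By
Lemma~\ref{lem:root}, this root of unity differs from $\gamma^s$ by less than
$q^{-n/4}\leq2^{-tn/4}\leq2^{-80d}$. Therefore
\begin{equation}
\label{eq:small}
|\gamma^s-P(j)|\leq2^{-64d}\qquad\text{for all }(j,s)\in S.
\end{equation}
Moreover, since $2d\leq tn$, every binomial coefficient in the matrix satisfies
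\begin{equation}
\label{eq:binomial}
0\leq\binom{j}{k}\leq\binom{2tn}{2d}\leq\left(\frac{en}{r}\right)^{2d}
\leq(360e)^{2d}\leq2^{20d}.
\end{equation}

For $k<d$ the polynomial $P(X)\binom{X}{k}$ has degree less than $2d$, so it is
a linear combination of $\binom{X}{0},\ldots,\binom{X}{2d-1}$. Thus we may
replace $\gamma^s$ by $\gamma^s-P(j)$ in the last $d$ columns without changing
$\Delta$: this only subtracts combinations of the first $2d$ columns. Expanding
the resulting determinant and using \eqref{eq:small} and \eqref{eq:binomial}, we
find
\begin{displaymath}
|\Delta|\leq(3d)!\,\bigl(2^{20d}\bigr)^{3d}\bigl(2^{-64d}\bigr)^{d}
=(3d)!\,2^{-4d^2}.
\end{displaymath}
Finally $(3d)!\leq(3d)^{3d}<2^{d^2}$, because $(3d)^3<2^d$ for $d\geq18$. Hence
$|\Delta|<2^{-3d^2}$, which contradicts \eqref{eq:lower}.
\end{proof}

Propositions~\ref{prop:norm} and~\ref{prop:bound} together prove the second part
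of Theorem~\ref{thm:main}.

\end{document}
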